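# A short proof of Losev's equivalence between Soergel bimodules and modular Harish-Chandra bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev proved that the Bezrukavnikov–Riche embedding identifies completed affine Soergel bimodules with tilting Harish-Chandra bimodules in characteristic $p>h$. He also proved the corresponding derived and abelian equivalences. We give a short proof under the same hypotheses. We evaluate bimodules on one Verma module and reach all other Verma modules by wall-crossing. The argument needs no localization equivalence, Steinberg variety, noncommutative Springer resolution or $K$-theory.

## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $\mathbb F$ of characteristic $p$ greater than the Coxeter number $h$. Put $U=U(\mathfrak g)$ and $Z=U^G$. Let $R$ be the completion of $Z$ at the trivial central character.

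Throughout, $k$ denotes either $R$ or its residue field $\mathbb F$, and
$$A=U\otimes_Z k.$$
A $G$-equivariant right $A$-module carries a natural left $U$-action. Let $\mathrm{HC}_k$ be the category of finitely generated such modules whose generalized central character on the left is trivial. Let $\mathcal T_k\subset\mathrm{HC}_k$ consist of the objects that are direct summands of $T\otimes A$ for a tilting $G$-module $T$. In the notation of [L],
$$\mathrm{HC}_R=\mathrm{HC}^G(\mathcal U^{\wedge_0}),\qquad \mathrm{HC}_{\mathbb F}=\mathrm{HC}^G(\mathcal U)_0,\qquad \mathcal T_R=\text{HC-tilt}^G(\mathcal U^{\wedge_0}).$$

Let $\mathrm{ASBim}^\wedge$ be the completed version of Abe's category of Soergel bimodules [A] for the extended affine Weyl group. Bezrukavnikov and Riche constructed a fully faithful, $R$-bilinear, monoidal functor
$$\iota:\mathrm{ASBim}^\wedge\longrightarrow \mathrm{HC}_R .$$
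This is [BR1, Theorem 6.3], in the completed form stated in [L, Theorem 1.1]. The main theorem of [L] concerns this functor.

**Theorem A** (Losev [L, Theorems 1.2, 1.3 and 1.5]).

1. *The functor $\iota$ is an equivalence $\mathrm{ASBim}^\wedge\simeq\mathcal T_R$.*
2. *It extends to an exact monoidal equivalence $K^b(\mathrm{ASBim}^\wedge)\simeq D^b(\mathrm{HC}_R)$.*
3. *Let $\mathsf O$ be the Soergel-type highest weight category whose tilting objects form $\mathrm{ASBim}^\wedge\otimes_R\mathbb F$. Then $\iota$ induces an equivalence $D^b(\mathsf O)\simeq D^b(\mathrm{HC}_{\mathbb F})$ that identifies $\mathsf O$ with the heart of the perverse t-structure.*

### Previous proofs

Losev first identifies $D^b(\mathrm{HC}_k)$ with a derived category of coherent sheaves on a Steinberg variety. This step uses the derived localization theorem of [BMR], the splitting of an Azumaya algebra, and the noncommutative Springer resolution of [BM]. He then computes the Grothendieck group by the Kazhdan–Lusztig–Ginzburg theorem and proves (3) by studying simple perverse bimodules. Parts (1) and (2) are deduced from (3), the latter by a further induction on the parameters of $R$.

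Bezrukavnikov and Riche [BR2] independently obtained closely related equivalences, also through localization to the Steinberg variety. Vu's recent proof of the quantum analogue of (1) and (2) again uses the Steinberg variety and the noncommutative Springer resolution [V]. I know of no earlier proof that avoids this geometry.

### What is new

The contribution of this paper is a direct proof of Theorem B below, from which Theorem A follows quickly.

Let $\mathcal S_k\subset\mathrm{HC}_k$ be the additive, summand-closed subcategory generated from $A$ by wall-crossing functors and length-zero translation functors. Let $\mathcal O_k$ be the principal block of the modular BGG category $\mathcal O$ over $k$. Let $\Delta\in\mathcal O_k$ be the Verma module of highest weight $0$. These are defined in §2.

**Theorem B.** *For $k=R$ and for $k=\mathbb F$, we have $\mathcal S_k=\mathcal T_k$, and both functors*
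$$K^b(\mathcal S_k)\longrightarrow D^b(\mathrm{HC}_k)\xrightarrow{\ \Phi\,=\,-\otimes^L_A\Delta\ }D^b(\mathcal O_k)$$
*are equivalences.*

The idea is as follows. By Frobenius reciprocity, $\Phi$ kills no nonzero object and is bijective on morphisms out of complexes in $K^b(\mathcal S_k)$. The image of $K^b(\mathcal S_k)$ is therefore a triangulated subcategory. It contains $\Delta$ and is stable under wall-crossing, so it contains every Verma module in the block. Hence it is everything.

The proof uses three standard facts, stated in §2.1, and elementary homological algebra. It treats $k=R$ and $k=\mathbb F$ together. Parts (1) and (2) of Theorem A then need neither the perverse t-structure nor the category $\mathsf O$.

We take as given the objects that occur in the *statement* of Theorem A: the functor $\iota$, the category $\mathsf O$ and the perverse t-structure. Theorem B involves none of them. The coherent descriptions in [L, Theorems 1.4 and 1.7] are neither used nor reproved.

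Several ideas come from earlier work. Evaluating bimodules on a Verma module goes back to Bernstein and Gelfand [BG]. Lemmas 1 and 2 adapt the easy half of [BMR, §3], namely that global sections undo localization. The Ext-vanishing between tilting bimodules is as in [L, §4.4], and the last step of §4 shortens a duality argument from [L, §5.3]. The equivalence $D^b(\mathrm{HC}_{\mathbb F})\simeq D^b(\mathcal O_{\mathbb F})$ is [L, Proposition 1.6]. There it is deduced from derived localization, while here it is a by-product.

## 2. Setting

Fix a maximal torus and a Borel subgroup $B$ containing it. Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$, with the roots of $\mathfrak n$ positive. Let $\Lambda\supset\Lambda_r$ be the character and root lattices.

Put $W^a=W\ltimes\Lambda_r$ and $W^{ea}=W\ltimes\Lambda$. These groups act on weights by
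$$(t_\gamma w)\cdot\lambda=w(\lambda+\rho)-\rho+p\gamma .$$
The group $W^{ea}$ is generated by the set $\Sigma$ of simple affine reflections and the subgroup $\Omega$ of length-zero elements.

Put $S=S(\mathfrak h)$. The Harish-Chandra projection identifies $Z$ with $S^{(W,\cdot)}$. The assumption $p>h$ has the following standard consequences.

* The prime $p$ divides neither $|W|$ nor the order of the fundamental group of the root system. In particular, $S$ is free over $Z$.
* The weight $0$ lies inside the fundamental alcove, and $0\in\mathfrak h^*$ has trivial stabilizer in $(W,\cdot)$. Hence $R$ is also the completion of $S$ at $0$, and the multiplication map $S\otimes_Zk\to k$ is the projection onto a direct factor.

Write $\operatorname{Ind}=\operatorname{Ind}_B^G$. Let $\widetilde\Delta=U/U\mathfrak n$, with the adjoint action of $B$. This is a $(U,S)$-bimodule that is free over $S$, and the two actions of $Z$ on it agree.

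### 2.1. Three standard facts

**(F1)** *If $V$ is a finite-dimensional $G$-module with a good filtration, then $H^i(G,V\otimes U)=0$ for $i>0$.*

Indeed, each $S^n(\mathfrak g)$ has a good filtration [AJ, 4.4]. Tensor products preserve good filtrations, and modules with a good filtration have no higher cohomology [J, II.4.21, II.4.13]. Now use the PBW filtration.

**(F2)** *The $B$-map $U\otimes_ZS\to\widetilde\Delta$, $u\otimes s\mapsto us$, induces an isomorphism $U\otimes_ZS\cong\operatorname{Ind}\widetilde\Delta$. Moreover, $R^i\operatorname{Ind}\widetilde\Delta=0$ for $i>0$.*

This is the computation $R\Gamma(G/B,\widetilde{\mathcal D})=U\otimes_ZS$ of [BMR, Proposition 3.4.1]. The equivariant sheaf $\widetilde{\mathcal D}$ has fibre $U/\mathfrak nU$, which the antipode identifies with $\widetilde\Delta$. We use nothing else from [BMR].

**(F3)** *Let $\lambda,\mu$ be weights in the closed fundamental alcove, and let $\nu$ be the dominant $W$-conjugate of $\mu-\lambda$. Suppose that the dominant conjugate of a weight $\eta$ is $\le\nu$, and that $\lambda+\eta\in W^a\cdot\mu$. Then $\eta\in W\nu$ and $\lambda+\eta\in\operatorname{Stab}_{W^a}(\lambda)\cdot\mu$.*

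This is the usual combinatorial lemma behind translation functors [J, II.7.7–7.8].

### 2.2. Two module categories

All group actions are rational, and $d$ denotes the differential of an action.

**Bimodules.** Let $\mathcal M$ be the category of finitely generated $G$-equivariant right $A$-modules. Each object is a $(U,A)$-bimodule via
$$xm=mx+d(x)m\qquad(x\in\mathfrak g).$$
Each object is a quotient of $V\otimes A$ for some finite-dimensional $G$-module $V$.

**Category $\mathcal O$.** For $x\in\mathfrak b$, let $\bar x\in k$ be its image under $\mathfrak b\to\mathfrak h\subset S\to k$. Let $\mathcal O$ be the category of finitely generated $B$-equivariant left $U\otimes k$-modules $N$ such that
$$xn=d(x)n+\bar x\,n\qquad(x\in\mathfrak b,\ n\in N).\tag{1}$$
For $k=\mathbb F$, these are the finitely generated strongly $B$-equivariant $\mathfrak g$-modules.

For a $B$-module $E$, let $\mathfrak b$ act on $E\otimes k$ by (1), and put
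$$\Delta(E)=U\otimes_{U(\mathfrak b)}(E\otimes k).$$
The functor $\Delta(-)$ is exact. A character $\lambda$ gives the Verma module $\Delta(\lambda)$. If $E$ is finite-dimensional, then $\Delta(E)$ has a *Verma flag*, meaning a finite filtration by Verma modules. Its factors are indexed by the weights of $E$. Every object of $\mathcal O$ is a quotient of such a $\Delta(E)$.

For a $G$-module $V$, we have the tensor identity $V\otimes\Delta(E)\cong\Delta(V\otimes E)$. The module
$$\Delta:=\Delta(0)=\widetilde\Delta\otimes_Sk$$
is a left $A$-module, with a $B$-invariant generator $v_0$.

**Adjunctions.** The rings $A$ and $U\otimes k$ are Noetherian, and every equivariant module is the union of its finitely generated equivariant submodules. So morphisms in $D^b(\mathcal M)$ and $D^b(\mathcal O)$ are unchanged if we drop finite generation. In the larger categories, $-\otimes A$ and $\Delta(-)$ are exact left adjoints of the exact forgetful functors. Thus, for finite-dimensional $V$ and $E$,
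$$\begin{aligned}
\operatorname{Hom}_{D^b(\mathcal M)}(V\otimes A,M)&=\operatorname{Hom}_{D(G)}(V,M),\\
\operatorname{Hom}_{D^b(\mathcal O)}(\Delta(E),N)&=\operatorname{Hom}_{D(B)}(E,N).
\end{aligned}\tag{2}$$
Here $D(G)$ and $D(B)$ are the derived categories of all rational modules.

**Blocks.** On each object of $\mathcal M$ or $\mathcal O$, the algebra $Z\otimes k$, with $Z$ acting on the left, acts through a quotient that is finite over $k$. For $\mathcal M$, this holds because $Z$ is finite over its intersection with the $p$-centre, whose left and right actions agree; see [BR1, §3]. For $\mathcal O$, it holds because $Z$ acts on each Verma module by elements of $k$.

Since $k$ is complete local, both categories decompose according to generalized central characters. Let $\operatorname{pr}_\lambda$ be the projection to the block of the weight $\lambda$. By definition,
$$\mathrm{HC}_k=\operatorname{pr}_0\mathcal M,\qquad \mathcal O_k=\operatorname{pr}_0\mathcal O.$$
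The Verma modules in $\operatorname{pr}_\lambda\mathcal O$ are the $\Delta(x\cdot\lambda)$ with $x\in W^{ea}$.

### 2.3. Translation functors

Let $\lambda,\mu,\nu$ be as in (F3), and let $L(\nu)$ be the simple module of highest weight $\nu$. On the $\lambda$-block of either category, set
$$\operatorname{Tr}_\lambda^\mu=\operatorname{pr}_\mu(L(\nu)\otimes-).$$
For $s\in\Sigma$, fix a weight $\mu_s$ in the closed fundamental alcove whose stabilizer in $W^a$ is $\{1,s\}$. Define the exact functors
$$\Theta_s=\operatorname{Tr}_{\mu_s}^0\operatorname{Tr}_0^{\mu_s}\quad(s\in\Sigma),\qquad \Theta_\omega=\operatorname{Tr}_0^{\omega\cdot0}\quad(\omega\in\Omega).$$

As usual, translation to a wall is carried out for the simply connected cover $\widetilde G$, which has the same Lie algebra. The categories for $G$ are the direct factors of those for $\widetilde G$ on which $\ker(\widetilde G\to G)$ acts trivially. Each $\Theta_a$, for $a\in\Sigma\cup\Omega$, preserves these factors.

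The category $\mathcal S_k$ consists of the direct summands of finite direct sums of the *Bott–Samelson objects* $\Theta_{a_1}\cdots\Theta_{a_n}A$.

## 3. Proof of Theorem B

**Lemma 1.**

* (a) *The map $a\mapsto av_0$ induces an isomorphism $A\cong\operatorname{Ind}\Delta$, and $R^i\operatorname{Ind}\Delta=0$ for $i>0$.*
* (b) *If $V$ is finite-dimensional with a good filtration, then $H^i(G,V\otimes A)=0$ for $i>0$, and $(V\otimes A)^G=(V\otimes U)^G\otimes_Zk$.*
* (c) *The $A$-module $\Delta$ has finite projective dimension.*

*Proof.* We use the following consequence of dimension shifting. Suppose $X$ has a finite left resolution by objects that are acyclic for a left exact functor. Then $X$ is acyclic, and the functor keeps the resolution exact.

Choose a finite resolution $P_\bullet\to k$ by projective $S$-modules, not necessarily finitely generated. It is also a projective resolution over $Z$.

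(a) By (F2), $\widetilde\Delta\otimes_SP_\bullet$ is a resolution of $\Delta$ by $\operatorname{Ind}$-acyclic modules. Applying $\operatorname{Ind}$ shows that $U\otimes_ZP_\bullet$ is a resolution of $\operatorname{Ind}\Delta$. This proves (a), and also shows that
$$\operatorname{Tor}_i^Z(U,k)=0\qquad(i>0).\tag{3}$$

(b) Apply $G$-invariants to the resolution $V\otimes U\otimes_ZP_\bullet$ of $V\otimes A$. Its terms are acyclic by (F1).

(c) The Chevalley–Eilenberg complex $U\otimes\bigwedge^\bullet\mathfrak n$ is a finite free resolution of the $U$-module $\widetilde\Delta$. By (3), and because $\widetilde\Delta$ is free over $Z$, it remains a resolution after applying $-\otimes_Zk$. Thus
$$\widetilde\Delta\otimes_Zk=\widetilde\Delta\otimes_S(S\otimes_Zk)$$
has finite projective dimension over $A$. Since $k$ is a direct factor of $S\otimes_Zk$, this module has $\Delta$ as a direct summand. ∎

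For $M\in\mathcal M$, the module $M\otimes_A\Delta$, with the diagonal $B$-action, satisfies (1). Also $(V\otimes A)\otimes_A\Delta=\Delta(V)$. Resolving by objects $V\otimes A$ and using Lemma 1(c), we obtain a functor
$$\Phi=-\otimes^L_A\Delta:D^b(\mathcal M)\longrightarrow D^b(\mathcal O).$$
It commutes with $V\otimes-$ and with the projections $\operatorname{pr}_\lambda$. Hence it commutes with translation functors.

**Lemma 2.** *Let $M\in D^b(\mathcal M)$.*

* (a) *If $\Phi M=0$, then $M=0$.*
* (b) *For every finite-dimensional $G$-module $V$, the functor $\Phi$ gives a bijection*
$$\operatorname{Hom}(V\otimes A,M)\longrightarrow\operatorname{Hom}(\Phi(V\otimes A),\Phi M).$$

*Proof.* Represent $M$ by a bounded above complex $F^\bullet$ with $F^i=V^i\otimes A$. The maps $f\mapsto f\otimes v_0$ give a natural morphism $\varepsilon_M:M\to\Phi M$ in $D(B)$.

By Lemma 1(a) and the tensor identity for $R\operatorname{Ind}$, each $F^i\otimes_A\Delta=V^i\otimes\Delta$ is $\operatorname{Ind}$-acyclic, and the adjoint map $F^i\to\operatorname{Ind}(F^i\otimes_A\Delta)$ is an isomorphism. The functor $\operatorname{Ind}$ has finite cohomological dimension, so any complex of acyclic modules computes $R\operatorname{Ind}$. Therefore the morphism adjoint to $\varepsilon_M$ is an isomorphism
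$$M\xrightarrow{\ \sim\ }R\operatorname{Ind}(\Phi M)\quad\text{in }D(G).$$
This proves (a).

Frobenius reciprocity and (2) now give
$$\begin{aligned}
\operatorname{Hom}(V\otimes A,M)&=\operatorname{Hom}_{D(G)}(V,M)\\
&\cong\operatorname{Hom}_{D(B)}(V,\Phi M)=\operatorname{Hom}(\Delta(V),\Phi M).
\end{aligned}$$
The middle map is composition with $\varepsilon_M$. By naturality of $\varepsilon$, the whole composite is the map induced by $\Phi$. ∎

**Lemma 3.** *Every object of $\mathcal O$ has a finite left resolution by objects with Verma flags. Consequently, $D^b(\operatorname{pr}_\lambda\mathcal O)$ is generated as a triangulated category by the modules $\Delta(x\cdot\lambda)$, $x\in W^{ea}$.*

*Proof.* The ring $Q=U(\mathfrak n^-)\otimes k$ has finite global dimension, since its PBW-associated graded ring is a polynomial ring over the regular local ring $k$. Resolve the given object by modules $\Delta(E)$ with $E$ finite-dimensional. These are free of finite rank over $Q$, so some syzygy $N\in\mathcal O$ is finitely generated and projective over $Q$. It suffices to show that $N$ has a Verma flag.

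Both $Q$ and $N$ are graded by torus weights. The weight-zero part of $Q$ is the local ring $k$, and all other weights of $Q$ are negative. By the graded Nakayama lemma, $N$ has a finite $Q$-basis of weight vectors.

Choose a basis vector $v$ of maximal weight $\mu$. Then $\mu$ is maximal among all weights of $N$, so $B$ acts on $\mathbb Fv$ by the character $\mu$. The resulting map $\Delta(\mu)\to N$ is an isomorphism onto $Qv$. Its cokernel lies in $\mathcal O$ and is $Q$-free of smaller rank. Induction on the rank gives a Verma flag.

For the last assertion, apply the exact functor $\operatorname{pr}_\lambda$ to the resolution. ∎

**Lemma 4.**

* (a) *Let $x\in W^{ea}$. For $s\in\Sigma$, the module $\Theta_s\Delta(x\cdot0)$ has a two-step filtration with factors $\Delta(x\cdot0)$ and $\Delta(xs\cdot0)$, in some order. For $\omega\in\Omega$, we have $\Theta_\omega\Delta(x\cdot0)\cong\Delta(x\omega\cdot0)$.*
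* (b) *We have $\mathcal S_k\subset\mathcal T_k$.*

*Proof.* We may compute with $\widetilde G$. Let $\lambda,\mu,\nu$ be as in (F3), and let $\nu'\le\nu$ be dominant. The weights of $L(\nu')$ are $W$-invariant. So, by the tensor identity, $L(\nu')\otimes\Delta(x\cdot\lambda)$ has a Verma flag with factors $\Delta(x\cdot(\lambda+\eta))$. Here $\eta$ runs through the weights of $L(\nu')$, with multiplicity.

The projection $\operatorname{pr}_\mu$ keeps the factors with $\lambda+\eta\in W^{ea}\cdot\mu$. This condition is equivalent to $\lambda+\eta\in W^a\cdot\mu$, because $\lambda+\eta-\mu\in\Lambda_r$ and $\Lambda/\Lambda_r$ has no $p$-torsion. For $w\in\operatorname{Stab}_{W^a}(\lambda)$, the weight $w\cdot\mu-\lambda$ lies in $W\nu$, so it occurs exactly once in $L(\nu)$. Thus (F3) gives:

* $\operatorname{Tr}_\lambda^\mu\Delta(x\cdot\lambda)$ has a Verma flag with one factor $\Delta(x\cdot\mu')$ for each $\mu'\in\operatorname{Stab}_{W^a}(\lambda)\cdot\mu$;
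* if $\nu'<\nu$, the exact functor $F=\operatorname{pr}_\mu(L(\nu')\otimes-)$ kills every $\Delta(x\cdot\lambda)$.

The first statement proves (a).

By the second statement and Lemma 3, $F$ kills $D^b(\operatorname{pr}_\lambda\mathcal O)$. Since $F$ commutes with $\Phi$, Lemma 2(a) shows that it also kills $\operatorname{pr}_\lambda\mathcal M$. The indecomposable tilting module $T(\nu)$ has $L(\nu)$ as a composition factor once, and its other factors are $L(\nu')$ with $\nu'<\nu$. Hence
$$\operatorname{Tr}_\lambda^\mu M\cong\operatorname{pr}_\mu(T(\nu)\otimes M)\qquad(M\in\operatorname{pr}_\lambda\mathcal M).$$
Tensor products of tilting modules are tilting, so each $\Theta_a$ preserves $\mathcal T_k$. Since $A\in\mathcal T_k$, this proves (b). ∎

**Proof of Theorem B.** For tilting $G$-modules $T$ and $T'$, formula (2) and Lemma 1(b) give
$$\operatorname{Ext}^i_{\mathcal M}(T\otimes A,T'\otimes A)=H^i(G,T^*\otimes T'\otimes A)=0\qquad(i>0).$$
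Hence $K^b(\mathcal T_k)\to D^b(\mathrm{HC}_k)$ is fully faithful. By Lemma 4(b), so is $K^b(\mathcal S_k)\to D^b(\mathrm{HC}_k)$.

Let $\mathcal C$ be the essential image of the latter functor. It is a triangulated subcategory that contains $A$ and is stable under all $\Theta_a$. Lemma 2(b) passes to summands, shifts and cones in the first variable. Therefore
$$\operatorname{Hom}(C,M)\xrightarrow{\ \sim\ }\operatorname{Hom}(\Phi C,\Phi M)\qquad(C\in\mathcal C,\ M\in D^b(\mathrm{HC}_k)).\tag{4}$$

In particular, $\Phi$ is fully faithful on $\mathcal C$. Its essential image $\Phi(\mathcal C)$ is thus a triangulated subcategory of $D^b(\mathcal O_k)$. This subcategory contains $\Delta(0)$ and is stable under all $\Theta_a$. By Lemma 4(a), whenever it contains $\Delta(x\cdot0)$, it also contains $\Delta(xa\cdot0)$ for every $a\in\Sigma\cup\Omega$. So it contains every Verma module in $\mathcal O_k$. By Lemma 3,
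$$\Phi(\mathcal C)=D^b(\mathcal O_k).$$

Now let $M\in D^b(\mathrm{HC}_k)$. Choose $C\in\mathcal C$ and an isomorphism $\Phi C\to\Phi M$. By (4), it comes from a morphism $C\to M$. The cone of this morphism is killed by $\Phi$, so it is zero by Lemma 2(a). Thus $\mathcal C=D^b(\mathrm{HC}_k)$, and both functors in the theorem are equivalences.

Finally, let $P\in\mathcal T_k$. It is isomorphic in $D^b(\mathrm{HC}_k)$, and hence in $K^b(\mathcal T_k)$, to a complex $C^\bullet$ with terms in $\mathcal S_k$. So there are chain maps $P\to C^\bullet\to P$ whose composite is homotopic to $\mathrm{id}_P$. Since $P$ is concentrated in degree $0$, the composite equals $\mathrm{id}_P$. Thus $P$ is a direct summand of $C^0$, and $P\in\mathcal S_k$. ∎

## 4. Proof of Theorem A

### Parts (1) and (2)

Take $k=R$. The category $\mathrm{ASBim}^\wedge$ is idempotent complete. It is generated under tensor products, sums and summands by the objects attached to the elements of $\Sigma$ and $\Omega$. The functor $\iota$ sends these generators to the bimodules $\Theta_aA$, and tensoring with $\Theta_aA$ is the functor $\Theta_a$ [BR1]. The essential image of $\iota$ is therefore $\mathcal S_R$.

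Theorem B now gives (1) and the exact equivalence in (2). The objects of $\mathcal T_R$ are projective as right $A$-modules. Derived tensor products of bounded complexes of such objects are therefore computed termwise, so the equivalence is monoidal. ∎

### Part (3)

We recall the objects in the statement; see [EL, §6] and [L, §§4.3, 4.5, 5.1].

The category $\mathsf O$ is a finite-length highest weight category whose poset is $W^{ea}$ with the Bruhat order. Denote its tilting, standard, costandard and simple objects by $T_x,\Delta_x,\nabla_x,L_x$. By construction, its category of tilting objects is $\mathrm{ASBim}^\wedge\otimes_R\mathbb F$. The Bott–Samelson object of a reduced expression for $x$ is the direct sum of one copy of $T_x$ and objects $T_y$ with $y<x$.

Put $U_0=U\otimes_Z\mathbb F$, and let $\theta$ be the Chevalley involution. The involutive duality on $D^b(\mathrm{HC}_{\mathbb F})$ is
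$$\mathbb D={}^\theta R\operatorname{Hom}_{U_0}(-,U_0).$$
Here the $G$-action is twisted by $\theta$, and the $U$-actions are twisted by the anti-automorphism $-\theta$. With $\mathcal N$ the nilpotent cone, the perverse t-structure (compare [AB]) is given by
$${}^pD^{\le0}=\{M:\dim\operatorname{Supp}H^i(M)\le\dim\mathcal N-2i\ \text{ for all }i\},\qquad {}^pD^{\ge0}=\mathbb D({}^pD^{\le0}).$$
We use only that $\mathbb D$ exchanges its two halves.

**Step 1: the derived equivalence.** For $P,P'\in\mathcal T_R$, Lemma 1(b) gives
$$\operatorname{Hom}(P,P')\otimes_R\mathbb F=\operatorname{Hom}(P\otimes_R\mathbb F,P'\otimes_R\mathbb F).$$
Also, $-\otimes_R\mathbb F$ commutes with the functors $\Theta_a$. So $\iota$ identifies the tilting objects of $\mathsf O$ with $\mathcal S_{\mathbb F}$. As usual for a highest weight category, $D^b(\mathsf O)$ is the bounded homotopy category of tilting objects. Theorem B therefore gives
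$$D^b(\mathsf O)\simeq K^b(\mathcal S_{\mathbb F})\simeq D^b(\mathrm{HC}_{\mathbb F}).$$
Identify these categories, and let $(D^{\le0},D^{\ge0})$ be the t-structure with heart $\mathsf O$.

**Step 2: the duality fixes each $T_x$.** The formula for $\mathbb D$ makes sense on all blocks. We have $\mathbb DU_0\cong U_0$ and $\mathbb D(V\otimes M)\cong{}^\theta V^*\otimes\mathbb DM$. For simple $V$, we have ${}^\theta V^*\cong V$. Since $-\theta$ fixes $Z$ pointwise, $\mathbb D$ commutes with the block projections.

It follows that every Bott–Samelson object is self-dual. The Krull–Schmidt property and induction on the Bruhat order give $\mathbb DT_x\cong T_x$.

**Step 3: the duality preserves $\mathsf O$ and fixes each $L_x$.** Let $\mathcal D_{<x}$ be the triangulated subcategory generated by the $T_y$ with $y<x$. It is stable under $\mathbb D$. The standard and costandard filtrations of $T_x$ give triangles
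$$\Delta_x\to T_x\to X\to{},\qquad Y\to T_x\to\nabla_x\to{},$$
where
$$X,Y\in\mathcal D_{<x},\qquad \operatorname{Hom}(\Delta_x,\mathcal D_{<x})=0=\operatorname{Hom}(\mathcal D_{<x},\nabla_x).$$
These conditions determine each triangle up to isomorphism. The duality turns the first into a triangle satisfying the conditions on the second. Hence $\mathbb D\Delta_x\cong\nabla_x$.

Every simple object is a quotient of a standard object and a subobject of a costandard object. Therefore
$$\begin{aligned}
D^{\le0}&=\{M:\operatorname{Hom}(M,\nabla_x[i])=0\text{ for all }x\text{ and all }i<0\},\\
D^{\ge0}&=\{M:\operatorname{Hom}(\Delta_x,M[i])=0\text{ for all }x\text{ and all }i<0\}.
\end{aligned}$$
So $\mathbb D$ exchanges $D^{\le0}$ and $D^{\ge0}$. It sends the head of $\Delta_x$ to the socle of $\nabla_x$, so $\mathbb DL_x\cong L_x$. Consequently, every nonzero $N\in\mathsf O$ admits a nonzero morphism
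$$N\twoheadrightarrow L_x\cong\mathbb DL_x\hookrightarrow\mathbb DN\tag{5}$$
for some $x$.

**Step 4: the t-structures agree.** Let $M\in{}^pD^{\le0}$ be nonzero. Let $n$ be the largest degree in which $M$ has nonzero cohomology with respect to the heart $\mathsf O$, and let $N\in\mathsf O$ be that cohomology object. Then $M[n]\in D^{\le0}$ and $\mathbb D(M[n])\in D^{\ge0}$. By (5),
$$\operatorname{Hom}\bigl(M[n],\mathbb D(M[n])\bigr)=\operatorname{Hom}(N,\mathbb DN)\ne0.$$
On the other hand, $M[n]\in{}^pD^{\le-n}$ and $\mathbb D(M[n])\in{}^pD^{\ge n}$. This forces $n\le0$.

Thus ${}^pD^{\le0}\subset D^{\le0}$. Applying $\mathbb D$ gives ${}^pD^{\ge0}\subset D^{\ge0}$. Taking orthogonals gives the reverse inclusions. The two t-structures coincide, so $\mathsf O$ is the perverse heart. ∎
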